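\documentclass{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\new}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\re}{\operatorname{Re}}

\title{A sharp bound on the zeros of order polynomials via a shifted decomposition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2001, Sokal proved that the chromatic zeros of a graph with $n$ vertices have modulus $O(n)$. For the order polynomial of a poset with $n$ elements, the only general bound appears to be Braun's $O(n^2)$, which holds for every Ehrhart polynomial. We show that the true order of growth is $n^{3/2}$. In particular, the analogue of Sokal's bound is false. Zeros of this size occur in every non-real direction, and we deduce that the Ehrhart zeros of dilated order polytopes are dense in the complex plane. The proof extends to all posets a method that Kahane used for zigzag posets: we expand the order polynomial in the linear coefficients of convex subposets, shift the variable, and read the result as a Hadamard product. The same formula shows that the number of descents of a random linear extension has variance at most $n/8$, which is sharp.
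\end{abstract}

\maketitle

\section{Introduction}

For a poset $P$ with $n$ elements, the order polynomial
\[
\Omega(P;t)=\sum_{k=1}^n c_k(P)\,t^k
\]
counts the weakly increasing maps from $P$ to $\{1,\dots,t\}$. This paper is about its complex zeros. Since $\Omega(P;t+1)$ is the Ehrhart polynomial of the order polytope $\mathcal O(P)$ \cite{Sta86}, the general theory of Ehrhart zeros applies to it.

Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} showed that the real Ehrhart zeros of an $n$-dimensional lattice polytope lie in $[-n,\lfloor n/2\rfloor)$. They also found order polytopes with a real zero asymptotic to $n/(2\pi e)$. Their conjecture that all zeros satisfy $-n\le \re t\le n-1$ was disproved, using other polytopes, in \cite{Hig12,OS12}. For the modulus, Braun proved the following bound.

\begin{theorem}[\cite{Bra08}]
Every Ehrhart zero of an $n$-dimensional lattice polytope satisfies $|t+\frac12|\le n(n-\frac12)$.
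\end{theorem}

The quadratic order is attained by lattice simplices \cite{BHW07}. Chromatic polynomials, which are sums of strict order polynomials, behave differently. Sokal proved that their zeros have modulus less than eight times the maximum degree \cite{Sok01}, and that they are dense in $\mathbb C$ \cite{Sok04}. These two theorems lead to two questions.

\begin{question}\label{q:linear}
Is there a constant $C$ such that every zero of the order polynomial of every $n$-element poset satisfies $|t|\le Cn$? If not, what is the correct order of growth?
\end{question}

\begin{question}\label{q:dense}
Are the zeros of Ehrhart polynomials of lattice polytopes dense in $\mathbb C$?
\end{question}

We recall Question~\ref{q:dense} and the first half of Question~\ref{q:linear} as problems of Stanley, but this attribution is from memory and we have not checked the wording. We know of no published answer to either question. For Question~\ref{q:linear}, we know of no upper bound better than Braun's and no superlinear example. Much more is true for special posets: Alexandersson \cite{Ale26} recently showed that the zeros for zigzag posets stay in a fixed disc.

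Our method comes from Kahane's proof of an inequality of Watanabe and Yoshida \cite{Kah25}. He starts from a formula of Shareshian, Wright and Zhao \cite{SWZ03}, which expresses $c_k(P)$ through the linear coefficients of convex subposets (see also \cite{FMP}). For the zigzag poset he shifts $t$ by $\frac12$, obtains a Hadamard product, and compares the shifted polynomial with its leading term. We carry out these steps for an arbitrary poset. The correct shift is $\bar b/2$, where $\bar b$ is the average number of adjacent comparable pairs in a linear extension. For a zigzag poset, $\bar b=1$. Let $e(P)$ be the number of linear extensions of $P$.

\begin{theorem}[Theorem~\ref{thm:upper}]
For every poset $P$ with $n\ge2$ elements and every complex $\tau$ with $|\tau|\ge 20\,n^{3/2}$,
\[
\Omega\Bigl(P;\tau-\frac{\bar b}{2}\Bigr)=\frac{e(P)}{n!}\,\tau^n\,(1+\vartheta),
\qquad\text{where}\quad |\vartheta|\le \frac{205\,n^3}{|\tau|^2}.
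\]
In particular, every zero of $\Omega(P;t)$ satisfies $|t|<21\,n^{3/2}$.
\end{theorem}

The exponent cannot be lowered. Let $\Phi$ be the standard normal distribution function, viewed as an entire function. It has zeros, and none of them is real.

\begin{theorem}[Theorem~\ref{thm:lower}]
Let $\Phi(s_0)=0$ and $a\in\mathbb R$. There are posets whose Hasse diagrams are trees, of sizes $n\to\infty$, whose order polynomials vanish at
\[
t=(1+o(1))\,\frac{n^{3/2}}{8(s_0-a)} .
\]
\end{theorem}

This answers both questions.

\begin{corollary}[Corollaries~\ref{cor:growth} and~\ref{cor:dense}]
The largest modulus of a zero of the order polynomial of an $n$-element poset is $\Theta(n^{3/2})$. The Ehrhart zeros of the polytopes $q\,\mathcal O(P)$, with $q$ a positive integer, are dense in $\mathbb C$.
\end{corollary}

The first correction term in the shifted formula also gives a sharp inequality.

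\begin{theorem}[Theorem~\ref{thm:variance}]
For a naturally labeled poset with $n\ge2$ elements, the number of descents of a uniformly random linear extension has variance at most $n/8$.
\end{theorem}

\section*{Outline}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:decomp} rewrites the decomposition formula as a weighted sum over linear extensions, and Section~\ref{sec:shift} turns it into a Hadamard product for the shifted polynomial. In Section~\ref{sec:analysis} we derive the theorems above from a concentration lemma, which is proved in Section~\ref{sec:bumps}. Section~\ref{sec:final} lists what remains open. Two computations are left to the Appendix.

\section{Notation and background}\label{sec:background}

\subsection{Linear extensions}

Throughout, $(P,\prec)$ has $n\ge2$ elements. We write a linear extension as a word $w=w_1\cdots w_n$. The set of linear extensions is $\mathcal L(P)$, and $\E$ and $\Var$ refer to the uniform distribution on it. An \new{ideal} is a down-closed subset of $P$, possibly empty.

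\begin{definition}
A \new{bump} of $w$ is an index $j$ with $w_j\prec w_{j+1}$. We write $b(w)$ for the number of bumps, and $\bar b=\E\, b$.
\end{definition}

\subsection{Order polynomial and Ehrhart polynomial}

Fix a natural labeling of $P$, and let $\des(w)$ be the number of descents of the labels along $w$.

\begin{proposition}[{\cite[\S3.15]{EC1}}]
We have
\begin{equation}\label{eq:stanley}
\Omega(P;t)=\frac1{n!}\sum_{w\in\mathcal L(P)}\ \prod_{i=0}^{n-1}\bigl(t-\des(w)+i\bigr).
\end{equation}
\end{proposition}

The order polytope $\mathcal O(P)$ is the set of weakly increasing maps $P\to[0,1]$. For a positive integer $q$, the Ehrhart polynomial of $q\,\mathcal O(P)$ is $\Omega(P;qt+1)$ \cite{Sta86}.

\subsection{Two inequalities}

\begin{theorem}[Pr\'ekopa \cite{Pre73}]
If $f:\mathbb R^n\times\mathbb R\to[0,\infty)$ is log-concave, then $\varepsilon\mapsto\int f(x,\varepsilon)\,dx$ is log-concave.
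\end{theorem}

\begin{theorem}[Harris \cite{Har60}]
If $A_1,\dots,A_r$ are increasing events in finitely many independent real random variables, then $\Pr(A_1\cap\dots\cap A_r)\ge\prod_i\Pr(A_i)$.
\end{theorem}

\section{Decomposition formula}\label{sec:decomp}

In this section we attach to each linear extension a polynomial, from which $\Omega(P;t)$ can be recovered. We first recall the known formula, together with its short proof.

\begin{theorem}[\cite{SWZ03,Kah25}]\label{thm:decomp}
For $k\ge1$,
\[
c_k(P)=\frac1{k!}\sum_{\emptyset=I_0\subsetneq\dots\subsetneq I_k=P}\ \prod_{i=1}^k c_1(I_i\setminus I_{i-1}),
\]
where the sum is over strict chains of ideals.
\end{theorem}

\begin{proof}
Cutting the target chain into $k$ intervals gives the polynomial identity
\[
\Omega(P;t_1+\dots+t_k)=\sum_{\emptyset=I_0\subseteq\dots\subseteq I_k=P}\ \prod_{i=1}^k\Omega(I_i\setminus I_{i-1};t_i).
\]
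Extract the coefficient of $t_1\cdots t_k$. Chains with a repetition contribute nothing, since $\Omega(\emptyset;t)=1$.
\end{proof}

\begin{definition}
The \new{weight} of a nonempty poset $B$ is $\kappa(B)=c_1(B)/e(B)$. For $w\in\mathcal L(P)$, let
\[
Q_w(z)=\sum_{w=B_1|\cdots|B_k}\ \prod_{i=1}^k\kappa(B_i)\,z^{|B_i|-1}.
\]
The sum is over all ways to cut the word $w$ into nonempty segments, and each segment carries the order induced from $P$.
\end{definition}

The order polynomial of a disconnected poset is divisible by $t^2$, so its weight is zero. Table~\ref{tab} lists the remaining posets with at most three elements.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\hline
$B$ & $\Omega(B;t)$ & $e(B)$ & $\kappa(B)$\\
\hline
point & $t$ & $1$ & $1$\\
$2$-chain & $t(t+1)/2$ & $1$ & $1/2$\\
$3$-chain & $t(t+1)(t+2)/6$ & $1$ & $1/3$\\
$\mathsf V$ or $\mathsf\Lambda$ & $t(t+1)(2t+1)/6$ & $2$ & $1/12$\\
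\hline
\end{tabular}
\medskip
\caption{Weights of the small connected posets.}\label{tab}
\end{table}

\begin{lemma}\label{lem:kappa}
For every nonempty poset $B$, we have $|\kappa(B)|\le 1/|B|$.
\end{lemma}

\begin{proof}
Let $m=|B|$. By \eqref{eq:stanley}, a linear extension with $d$ descents contributes $(-1)^d\,d!\,(m-1-d)!/m!$ to $c_1(B)$. This has absolute value at most $1/m$.
\end{proof}

\begin{proposition}\label{prop:weighted}
We have $\Omega(P;t)=e(P)\,[z^n]\bigl(e^{tz}\,\E\, Q_w(z)\bigr)$.
\end{proposition}

\begin{proof}
Take a strict chain of ideals with $k$ steps, and a linear extension of each difference. Concatenation is a bijection from these data to the linear extensions of $P$ cut into $k$ nonempty segments. Theorem~\ref{thm:decomp} therefore reads $k!\,c_k(P)=\sum_w[z^{n-k}]Q_w(z)$. Both sides vanish for $k=0$. Multiply by $t^k/k!$ and sum over $k$.
\end{proof}

\section{The shifted formula}\label{sec:shift}

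By Proposition~\ref{prop:weighted}, shifting $t$ multiplies $\E\,Q_w$ by an exponential. We choose the shift that removes its linear term, which is $\bar b z/2$.

\subsection{A Hadamard product}

\begin{definition}
Let
\[
G(z)=e^{-\bar bz/2}\,\E\,Q_w(z)=\sum_{j\ge0}g_jz^j,
\qquad
F(\tau)=\frac{n!}{e(P)\,\tau^n}\,\Omega\Bigl(P;\tau-\frac{\bar b}2\Bigr).
\]
\end{definition}

Thus $g_0=1$ and $g_1=0$. Write $(n)_j=n(n-1)\cdots(n-j+1)$.

\begin{theorem}\label{thm:hadamard}
The function $F(\tau)$ is the Hadamard product of $G(z)$ and $\sum_j(n)_jz^j$, evaluated at $z=1/\tau$. That is,
\[
F(\tau)=1+\sum_{j=2}^n (n)_j\,g_j\,\tau^{-j}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weighted},
\[
\Omega\Bigl(P;\tau-\frac{\bar b}2\Bigr)=e(P)\,[z^n]\,e^{\tau z}G(z)=e(P)\sum_{j=0}^n g_j\frac{\tau^{n-j}}{(n-j)!}.\qedhere
\]
\end{proof}

\begin{example}
For $P=\mathsf V$, both linear extensions have $Q_w=1+z/2+z^2/12$. Hence $\bar b=1$, $g_2=-1/24$ and $g_3=0$. The theorem gives $\Omega(\mathsf V;\tau-\frac12)=\frac13\tau^3-\frac1{12}\tau$, in agreement with Table~\ref{tab}.
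\end{example}

\subsection{The size of \texorpdfstring{$G$}{G}}

For zigzag posets, the series in Kahane's Hadamard product has a closed form. For a general poset we replace the closed form by two estimates. The first says that only the bumps matter to first order. It is proved in the Appendix.

\begin{lemma}\label{lem:polymer}
For $w\in\mathcal L(P)$ and $|z|\le 1/10$,
\[
|Q_w(z)|\le\exp\bigl(\tfrac12\,b(w)\re z+\tfrac32\,n|z|^2\bigr).
\]
\end{lemma}

The second says that $b$ fluctuates by $O(\sqrt n)$. Let $S(w)$ be the number of indices $j$ such that $w_j\prec w_{j+2}$ and $w_{j+1}$ is incomparable to both.

\begin{lemma}\label{lem:bumps}
For every poset with $n$ elements:
\begin{enumerate}
\item $\E\, e^{\lambda(b-\bar b)}\le e^{3n\lambda^2}$ for all real $\lambda$ with $|\lambda|\le 1/20$;
\item $\Var b\le \E\, S$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:bumps}.

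\begin{proposition}\label{prop:cauchy}
If $0<R\le1/10$ and $|\tau|\ge 2n/R$, then
\[
|F(\tau)-1|\le 2\,e^{9nR^2/4}\Bigl(\frac{n}{R|\tau|}\Bigr)^2 .
\]
\end{proposition}

\begin{proof}
Let $|z|=R$. By Lemma~\ref{lem:polymer}, and Lemma~\ref{lem:bumps}(1) with $\lambda=\frac12\re z$,
\[
|G(z)|\le e^{3nR^2/2}\ \E\, e^{\lambda(b-\bar b)}\le e^{9nR^2/4}.
\]
Cauchy's estimate gives $|g_j|\le e^{9nR^2/4}R^{-j}$. Insert this and $(n)_j\le n^j$ in Theorem~\ref{thm:hadamard}. The resulting geometric series starts at $j=2$ and has ratio $n/(R|\tau|)\le\frac12$.
\end{proof}

\section{Analysis of the shifted polynomial}\label{sec:analysis}

\subsection{A zero-free region}

\begin{theorem}\label{thm:upper}
If $|\tau|\ge20\,n^{3/2}$, then $|F(\tau)-1|\le 205\,n^3/|\tau|^2<0.52$. Every zero of $\Omega(P;t)$ satisfies $|t|<21\,n^{3/2}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cauchy} with $R=1/(10\sqrt n)$, and note that $200\,e^{9/400}<205$. Hence every zero satisfies $|t+\bar b/2|<20\,n^{3/2}$. Finally, $0\le\bar b<n$.
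\end{proof}

We will also need a bound for smaller $\tau$. Taking $R=2n/|\tau|$ in Proposition~\ref{prop:cauchy} gives
\begin{equation}\label{eq:normal}
|F(\tau)|\le 1+\tfrac12\,e^{9n^3/|\tau|^2}\qquad\text{for }|\tau|\ge20n .
\end{equation}

\subsection{The variance of the number of descents}

\begin{theorem}\label{thm:variance}
We have $\Var(\des)\le n/8$. For even $n$, equality holds for the ordinal sum of $n/2$ antichains of size two.
\end{theorem}

\begin{proof}
Put $\sigma(w)=\frac{n-1}2-\des(w)-\frac{\bar b}2$. By \eqref{eq:stanley},
\[
\tau^nF(\tau)=\E\Bigl[(\tau+\sigma)^n-\frac{n(n^2-1)}{24}(\tau+\sigma)^{n-2}+\cdots\Bigr],
\]
where the omitted terms have degree at most $n-4$. Compare this with Theorem~\ref{thm:hadamard}. The coefficient of $\tau^{n-1}$ gives $\E\,\sigma=0$, and the coefficient of $\tau^{n-2}$ then gives
\[
\Var(\des)=\frac{n+1}{12}+2g_2 .
\]
Call a segment $w_jw_{j+1}w_{j+2}$ a \new{window}. Let $C(w)$ count the windows that are chains, and let $T(w)$ count those of type $\mathsf V$ or $\mathsf\Lambda$. Exactly $C(w)$ pairs of bumps overlap, so Table~\ref{tab} gives
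\[
[z^2]\,Q_w=\frac14\Bigl(\binom b2-C\Bigr)+\frac C3+\frac T{12}.
\]
Since $g_2=\E\,[z^2]Q_w-\bar b^2/8$, we obtain
\begin{equation}\label{eq:var}
\Var(\des)=\frac{n+1}{12}+\frac{\Var b-\bar b}{4}+\frac{\E(C+T)}6 .
\end{equation}

A chain window contains two bumps, and a window of type $\mathsf V$ or $\mathsf\Lambda$ contains one. Now consider a window that consists of a $2$-chain and an isolated point. Given its position, its set of elements and the rest of the word, its three arrangements are equally likely. Two of them contain one bump, and the third is counted by $S$. Each bump lies in at most two windows, so $2\bar b\ge\E(2C+T+2S)$.

By Lemma~\ref{lem:bumps}(2), it follows that $\Var b-\bar b\le-\E(C+T/2)$. Hence \eqref{eq:var} gives
\[
\Var(\des)\le\frac{n+1}{12}+\frac{\E\,T}{24}-\frac{\E\,C}{12}\le\frac{n+1}{12}+\frac{n-2}{24}=\frac n8 .
\]
For the ordinal sum in the statement, $\des$ is a sum of $n/2$ independent fair bits.
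\end{proof}

\subsection{Posets with large zeros}

We take two components and join them by a single relation. Br\"and\'en \cite{Bra04} joined two chains in this way to disprove the Neggers--Stanley conjecture. In our components, a long chain shifts the typical value of a marked element by an amount of order $n$. That value fluctuates by about $t/\sqrt n$, so the two effects are comparable when $t$ has order $n^{3/2}$.

\begin{definition}
Fix $a\in\mathbb R$. For large $m$, put $k=\lfloor a\sqrt m\rfloor$. Let $A_m$ consist of an element $v$, a chain of $m$ elements below $v$, and an antichain of $m+k$ elements above $v$. Let $A_m^*$ be the dual poset, with marked element $v^*$. The poset $P_m$ is obtained from $A_m\sqcup A_m^*$ by adding the cover relation $v\prec v^*$.
\end{definition}

The Hasse diagram of $P_m$ is a tree with $n=4m+2k+2$ vertices. Define
\[
K_m(s)=\frac{\Omega\bigl(P_m;L-\frac{m+1}2\bigr)}{\alpha_m L^n},
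\qquad\text{where}\quad
L=\frac{m^{3/2}}s,\quad
\alpha_m=\frac{\pi e^{a^2/2}}{4m\,2^{4m+2k}\,(m!)^2}.
\]
This is a polynomial in $s$. At real points its limit is given by a Riemann sum, which we compute in the Appendix.

\begin{lemma}\label{lem:riemann}
Suppose that $s_m\to s>0$ and that each $m^{3/2}/s_m-\frac{m+1}2$ is an integer. Then $K_m(s_m)\to e^{-s^2/3}\,\Phi(s+a)$.
\end{lemma}

The bounds on $F$ carry this limit into the complex plane.

\begin{proposition}\label{prop:limit}
We have $K_m(s)\to e^{-s^2/3}\,\Phi(s+a)$, uniformly on compact subsets of $\mathbb C$.
\end{proposition}

\begin{proof}
Let $F_m$ and $\bar b_m$ be the function $F$ and the number $\bar b$ for $P_m$. Put $\eta_m=(\bar b_m-m-1)/2$ and $\gamma_m=e(P_m)/(n!\,\alpha_m)$. Then $|\eta_m|\le n$, and
\begin{equation}\label{eq:K}
K_m(s)=\gamma_m\Bigl(1+\frac{\eta_m}L\Bigr)^nF_m(L+\eta_m).
\end{equation}

We first bound $\eta_m$ and $\gamma_m$. Choose sequences $s'_m\to1/400$ and $s''_m\to1/200$ as in Lemma~\ref{lem:riemann}, and let $L'$, $L''$ be the corresponding values of $L$. Along both sequences, $K_m$ has a positive limit. Since $20n^{3/2}\sim160m^{3/2}$, Theorem~\ref{thm:upper} shows that the last factor of \eqref{eq:K} eventually lies in $[0.48,1.52]$ along both. Dividing one instance of \eqref{eq:K} by the other, we get
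\[
n\log\frac{1+\eta_m/L''}{1+\eta_m/L'}=O(1).
\]
Both $\eta_m/L'$ and $\eta_m/L''$ tend to $0$, so the left side equals $(1+o(1))\,n\eta_m/(400m^{3/2})$. Hence $\eta_m=O(\sqrt m)$. Then \eqref{eq:K} at $s'_m$ gives $\gamma_m=O(1)$.

Now fix $D>0$ and let $0<|s|\le D$. For large $m$, we have $|L+\eta_m|\ge m^{3/2}/(2D)\ge20n$. By \eqref{eq:normal}, the factor $F_m(L+\eta_m)$ is bounded uniformly in $m$ and $s$. The same holds for $|1+\eta_m/L|^n\le\exp(n|\eta_m|D/m^{3/2})$. So the polynomials $K_m$ are uniformly bounded on compact sets, and by Montel's theorem they form a normal family.

By Lemma~\ref{lem:riemann}, every subsequential limit equals $e^{-s^2/3}\Phi(s+a)$ for $s>0$. By the identity theorem, it equals this function everywhere.
\end{proof}

The function $\Phi$ does have a zero. Indeed, it is entire of order at most $2$. If it had no zero, Hadamard's factorization theorem would give $\Phi=e^{p}$ for a polynomial $p$. Then $\re p$ would be a nonconstant polynomial on $\mathbb R$ that tends to $0$ at $+\infty$, which is impossible. Since $\Phi>0$ on $\mathbb R$, its zeros are non-real and come in conjugate pairs.

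\begin{theorem}\label{thm:lower}
Let $\Phi(s_0)=0$. Then $\Omega(P_m;t)$ has a zero
\[
t_m=(1+o(1))\,\frac{n^{3/2}}{8(s_0-a)} .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:limit} and Hurwitz's theorem, $K_m$ has a zero $s_m$ with $s_m\to s_0-a\ne0$. Take $t_m=m^{3/2}/s_m-\frac{m+1}2$, and use $n\sim4m$.
\end{proof}

\begin{corollary}\label{cor:growth}
Over all $n$-element posets and all zeros $t$ of their order polynomials, the maxima of $|t|$, of $\re t$ and of $-\re t$ are each $\Theta(n^{3/2})$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds, apply Theorem~\ref{thm:lower} with $a=\re s_0\mp1$. The sizes of $P_m$ and $P_{m+1}$ differ by a bounded amount. The sizes in between are reached by adding isolated points, each of which multiplies the order polynomial by $t$.
\end{proof}

Thus the strip conjecture of \cite{BDDPS} fails on both sides, by an unbounded factor, already for order polytopes.

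\begin{corollary}\label{cor:dense}
The Ehrhart zeros of the polytopes $q\,\mathcal O(P)$ are dense in $\mathbb C$, where $q$ ranges over the positive integers and $P$ over the posets whose Hasse diagram is a tree.
\end{corollary}

\begin{proof}
It suffices to approximate a non-real number $\zeta$. Choose a zero $s_0$ of $\Phi$ on the same side of the real axis as $1/\zeta$. Then choose $a\in\mathbb R$ so that $s_0-a$ is a positive multiple of $1/\zeta$. The zeros from Theorem~\ref{thm:lower} satisfy $|t_m|\to\infty$ and $t_m/|t_m|\to\zeta/|\zeta|$. Let $q_m=\lfloor|t_m|/|\zeta|\rfloor$. The Ehrhart polynomial of $q_m\mathcal O(P_m)$ vanishes at $(t_m-1)/q_m$, and these points tend to $\zeta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bumps}}\label{sec:bumps}

We move the walls of the order cone by $\varepsilon$ and compare the resulting weighted volume with $\E\,e^{-\varepsilon b}$. The use of convexity to study linear extensions goes back to Stanley \cite{Sta81}, and the Brunn--Minkowski inequality was used for this purpose by Kahn and Linial \cite{KL91}.

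For $\varepsilon\in\mathbb R$, let
\[
X_\varepsilon=\{x\in\mathbb R_{\ge0}^P:\ x_q-x_p\ge\varepsilon\text{ whenever }p\prec q\},
\qquad
V(\varepsilon)=\int_{X_\varepsilon}e^{-\max_p x_p}\,dx .
\]
The set $\{(x,\varepsilon):x\in X_\varepsilon\}$ is convex and the integrand is log-concave. By Pr\'ekopa's theorem, $V$ is log-concave.

Split the orthant into the $n!$ chambers $0\le x_{v_1}\le\dots\le x_{v_n}$, one for each ordering $v$ of the set $P$. On each chamber, $e^{-\max x}dx$ is a probability measure. Under this measure, the gaps $y_0=x_{v_1}$ and $y_j=x_{v_{j+1}}-x_{v_j}$ are independent exponential variables of mean $1$. Let $\pi_v(\varepsilon)$ be the probability of $X_\varepsilon$ in the chamber of $v$. Then
\[
V(\varepsilon)=\sum_v\pi_v(\varepsilon),\qquad V(0)=e(P).
\]

\subsection{Moving the walls inward}

Let $0<\varepsilon\le1$. Only linear extensions $w$ contribute, and $\pi_w(\varepsilon)$ is the probability that
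\begin{equation}\label{eq:constraints}
y_i+\dots+y_{l-1}\ge\varepsilon\qquad\text{whenever }w_i\prec w_l .
\end{equation}
Let $A$ be the event that $y_j\ge\varepsilon$ at every bump $j$. It has probability $e^{-\varepsilon b(w)}$ and is necessary for \eqref{eq:constraints}. It is sufficient when combined with the events $y_j+y_{j+1}\ge\varepsilon$ for $1\le j\le n-2$. Each of the latter has probability at least $1-\varepsilon^2/2$, and all these events are increasing. By Harris's inequality,
\begin{equation}\label{eq:sandwich}
e^{-\varepsilon b(w)}\,(1-\varepsilon^2/2)^n\le\pi_w(\varepsilon)\le e^{-\varepsilon b(w)} .
\end{equation}
So the right derivative of $\log V$ at $0$ is $-\bar b$. Since $\log V$ is concave,
\begin{equation}\label{eq:tangent}
V(\varepsilon)\le e(P)\,e^{-\varepsilon\bar b}\qquad\text{for all }\varepsilon\in\mathbb R .
\end{equation}
Together, \eqref{eq:sandwich} and \eqref{eq:tangent} give
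\[
\E\,e^{-\varepsilon(b-\bar b)}\le(1-\varepsilon^2/2)^{-n}\le e^{n\varepsilon^2}.
\]
This proves part (1) for $\lambda\le0$.

For part (2), fix $P$ and let $\varepsilon\to0^+$. Given $A$, an inequality in \eqref{eq:constraints} can fail only if none of $i,\dots,l-1$ is a bump, and in that case it is independent of $A$. There are $S(w)$ such inequalities with $l=i+2$, and each fails with probability at most $\varepsilon^2/2$. Those with $l\ge i+3$ fail with probability $O(\varepsilon^3)$. By the union bound and \eqref{eq:tangent},
\[
\E\bigl[e^{-\varepsilon(b-\bar b)}\,(1-S\varepsilon^2/2)\bigr]\le1+O(\varepsilon^3).
\]
The left side is $1+\frac12(\Var b-\E\,S)\,\varepsilon^2+O(\varepsilon^3)$, so $\Var b\le\E\,S$.

\subsection{Moving the walls outward}

Let $\delta>0$ and $r=1-e^{-\delta}$. Take $w\in\mathcal L(P)$ and a set $M$ of bumps of $w$, no two of them consecutive. Let $w^M$ be the word obtained by swapping $w_j$ and $w_{j+1}$ for each $j\in M$.

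The relations of $P$ that $w^M$ violates are exactly the swapped pairs. Hence the map $(w,M)\mapsto w^M$ is injective. For the same reason, a point in the chamber of $w^M$ lies in $X_{-\delta}$ if and only if $y_j\le\delta$ for all $j\in M$. Therefore
\[
V(-\delta)\ge\sum_{w\in\mathcal L(P)}\ \sum_M r^{|M|}.
\]
Fix $w$, and let $Z_j$ be the inner sum restricted to $M\subseteq\{1,\dots,j\}$, with $Z_{-1}=Z_0=1$. Then $Z_j=Z_{j-1}+rZ_{j-2}$ if $j$ is a bump, and $Z_j=Z_{j-1}$ otherwise. In particular $Z_{j-1}\le(1+r)Z_{j-2}$, so each bump multiplies $Z$ by at least $1+r/(1+r)$. With \eqref{eq:tangent}, this gives
\[
\E\Bigl(1+\frac r{1+r}\Bigr)^{b}\le e^{\delta\bar b}.
\]

Given $0<\lambda\le1/20$, put $u=e^\lambda-1$ and choose $\delta$ so that $r/(1+r)=u$. We have $u\le\lambda+0.6\lambda^2\le1.03\lambda<0.06$, and so
\[
\delta=\log\frac{1-u}{1-2u}=\sum_{i\ge1}\frac{2^i-1}{i}\,u^i\le u+2u^2\le\lambda+3\lambda^2 .
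\]
Hence $\E\,e^{\lambda b}\le e^{\lambda\bar b+3n\lambda^2}$. This proves part (1) for $\lambda>0$. \qed

\section{Final remarks}\label{sec:final}

\subsection{The constant}

We have determined the exponent, but not the constant. Numerically, $\Phi$ vanishes near $1.916\pm2.816\,i$. Theorem~\ref{thm:lower} with $a=\re s_0$ then gives zeros of modulus about $0.044\,n^{3/2}$, which is far below the bound of Theorem~\ref{thm:upper}.

\subsection{Graded posets}

Suppose that all maximal chains of $P$ have $\ell+1$ elements. Then $\Omega(P;-t-\ell)=(-1)^n\Omega(P;t)$ by \cite[\S3.15]{EC1}. It follows that $\bar b=\ell$ and that $F$ is even, as it is for the zigzag posets in \cite{Kah25}. Our examples are not graded. We suspect that the right exponent for graded posets is $5/4$, but we have proved neither bound.

\subsection{Density without dilation}

Corollary~\ref{cor:dense} uses dilations. We do not know whether the zeros of order polynomials themselves are dense in $\mathbb C$.

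\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:polymer}]
We use the induction on ratios that is standard for polymer partition functions (see \cite{Sok01}). Let $\rho=|z|\le1/10$ and $\beta=10\rho/9\le1/9$. Let $Q_j$ be the polynomial attached to the prefix $w_1\cdots w_j$, with $Q_0=1$. Let $\kappa_{j,m}$ be the weight of the segment of length $m$ that ends at position $j$. Sorting by the last segment gives $Q_j=\sum_{m=1}^j\kappa_{j,m}z^{m-1}Q_{j-m}$.

We show by induction that the ratios $r_j=Q_j/Q_{j-1}$ satisfy $|r_j-1|\le\rho$. In particular they are nonzero, and so each next ratio is defined. We have $r_1=1$, and for $j\ge2$,
\[
r_j=1+\sum_{m=2}^j\frac{\kappa_{j,m}\,z^{m-1}}{r_{j-1}\cdots r_{j-m+1}} .
\]
By Lemma~\ref{lem:kappa} and the induction hypothesis, the term of index $m$ has modulus at most $\beta^{m-1}/m$. Hence $|r_j-1|\le\beta/(2(1-\beta))\le\frac58\rho$, which completes the induction.

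Write $\kappa=\kappa_{j,2}$. It equals $\frac12$ if $j-1$ is a bump, and $0$ otherwise. Separating the term $m=2$, we get
\[
|r_j-1-\kappa z|\le\frac\rho2\cdot\frac{10\rho}9+\frac{\beta^2}{3(1-\beta)}\le\frac{55}{54}\,\rho^2 .
\]
Moreover $\frac{19}{20}\le|1+\kappa z|\le\exp(\kappa\re z+\rho^2/8)$. Therefore
\[
|r_j|\le|1+\kappa z|\,(1+1.1\rho^2)\le\exp\bigl(\kappa\re z+\tfrac32\rho^2\bigr).
\]
Multiplying over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riemann}]
Let $L=m^{3/2}/s_m$ and $t=L-\frac{m+1}2$. The number of weakly increasing maps $A_m\to\{1,\dots,t\}$ with $v\mapsto j$ is
\[
\omega(j)=\binom{j+m-1}{m}\,(t+1-j)^{m+k}.
\]
By duality, $\omega(j')$ also counts the maps on $A_m^*$ with $v^*\mapsto t+1-j'$. So
\[
\Omega(P_m;t)=\sum_{\substack{1\le j,j'\le t\\ j+j'\le t+1}}\omega(j)\,\omega(j').
\]

Define $\xi\in(-1,1)$ and $x$ by $j+\frac{m-1}2=\frac L2(1+\xi)$ and $x=\sqrt{2m}\,\xi$. Then $t+1-j=\frac L2(1-\xi)$. As $j$ varies, $x$ runs over a grid of mesh $h=\sqrt{8m}/L\to0$, whose endpoints tend to $\pm\infty$. Pairing opposite factors in the binomial coefficient gives
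\[
\omega(j)=\frac{(L/2)^{2m+k}}{m!}\,f_m(x),\qquad f_m(x)=(1+\xi)^m(1-\xi)^{m+k}\,\theta,
\]
where
\[
\theta=\prod_{i=0}^{m-1}\Bigl(1-\frac{(2i-m+1)^2}{L^2(1+\xi)^2}\Bigr)^{1/2}\in(0,1].
\]
Since $\sum_i(2i-m+1)^2=(m^3-m)/3$, we have $\theta\to e^{-s^2/6}$ uniformly for bounded $x$. Hence, again uniformly for bounded $x$,
\[
f_m(x)\to f(x)=\exp\Bigl(-\frac{x^2}2-\frac{ax}{\sqrt2}-\frac{s^2}6\Bigr).
\]
On the whole grid, for large $m$, we have the bound
\[
f_m(x)\le\exp\bigl(-(m-|k|)\,\xi^2+|k|\,|\xi|\bigr)\le\exp\bigl(-x^2/4+(|a|+1)|x|\bigr).
\]

The condition $j+j'\le t+1$ is equivalent to $x+x'\le\sqrt{2m}\,(m-1)/L$, and the right side tends to $\sqrt2\,s$. By dominated convergence,
\[
h^2\sum_{j+j'\le t+1}f_m(x)f_m(x')\ \longrightarrow\ \iint_{x+x'\le\sqrt2 s}f(x)f(x')\,dx\,dx'=2\pi\,e^{a^2/2}\,e^{-s^2/3}\,\Phi(s+a).
\]
Finally,
\[
\frac{(L/2)^{4m+2k}}{(m!)^2\,h^2}\cdot2\pi e^{a^2/2}=\alpha_mL^n,
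\]
which gives the stated limit.
\end{proof}

\end{document}
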